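\documentclass[a4paper,11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{matchingtheorem}{Theorem \ref{thm:main}$'$}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the curvature formula for conference graphs and its extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that an amply regular graph with parameters $(n,d,\alpha,\beta)$ satisfying $n<3d-2\alpha$ and $\beta>\alpha$ has Lin--Lu--Yau curvature $(2+\alpha)/d$ on every edge, unless it is the pentagon. This contains the theorem of Chen, Liu, and Zhang on amply regular graphs, as well as their formula for conference graphs, which was conjectured by Bonini et al. The proof is short and treats all these graphs at once. The main point is that an obstruction to a local perfect matching gives vertices whose neighborhoods differ in many places inside a small set.
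\end{abstract}

\section{Introduction}

Ollivier \cite{Ollivier09} defined a Ricci curvature for Markov chains by means of optimal transport, and Lin, Lu, and Yau \cite{LLY11} gave a variant of it for graphs. We write $\kappa(x,y)$ for the Lin--Lu--Yau curvature of an edge $xy$. For highly regular graphs, one would like to read off this number from the parameters. We consider \emph{amply regular graphs} with parameters $(n,d,\alpha,\beta)$. Here $n$ is the order, $d$ is the degree, and $\alpha$ and $\beta$ count the common neighbors of two vertices at distance one and two, respectively.

Let $\Gamma(v)$ be the neighborhood of a vertex $v$, and let $\Gamma[v]:=\Gamma(v)\cup\{v\}$. For an edge $xy$, put
\[
\Delta_{xy}:=\Gamma(x)\cap\Gamma(y),\qquad N_x:=\Gamma(x)\setminus\Gamma[y],\qquad N_y:=\Gamma(y)\setminus\Gamma[x].
\]
The link between curvature and matchings goes back to \cite{BM15,Smith}. It takes the following form in regular graphs.

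\begin{theorem}[{\cite[Proposition 2.7]{CKKLMP20}}]\label{thm:criterion}
Every edge $xy$ of a $d$-regular graph satisfies $\kappa(x,y)\le (2+|\Delta_{xy}|)/d$, with equality exactly when $N_x$ and $N_y$ are joined by a perfect matching.
\end{theorem}

The strongly regular graphs with parameters $(4\gamma+1,2\gamma,\gamma-1,\gamma)$ are known as \emph{conference graphs}, and they include the Paley graphs. Bonini et al. predicted that equality holds for them.

\begin{conjecture}[{\cite[Conjecture 1.7]{BCDDFP20}}]\label{conj}
If $\gamma\ge2$, then every edge $xy$ of a conference graph of order $4\gamma+1$ has curvature
\[
\kappa(x,y)=\frac12+\frac1{2\gamma}.
\]
\end{conjecture}

Equality in Theorem \ref{thm:criterion} was obtained for amply regular graphs with $\alpha=0$ and $\beta\ge2$ by Li and Liu \cite{LL21}, and for those with $d\le2\beta-\alpha-1$ by Huang, Liu, and Xia \cite{HLX24}. Paley graphs of square order were treated in \cite{BCCST26}. Chen, Liu, and Zhang \cite{CLZ24} settled Conjecture \ref{conj} by way of the following result.

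\begin{theorem}[{\cite[Theorem 1.3]{CLZ24}}]\label{thm:CLZ}
Every edge of an amply regular graph with parameters $(n,d,\alpha,\beta)$ has curvature $(2+\alpha)/d$, provided that $n<3d-2\alpha$ and at least one of the following is true:
\begin{itemize}
\item[(1)] $\beta=\alpha+1$ and $d>\alpha+\sqrt{6\alpha+\frac14}+\frac32$;
\item[(2)] $\beta\ge\alpha+2$ and $d\ge\frac32\beta+\frac12\sqrt{4\alpha^2-3\beta^2+28\beta}$;
\item[(3)] $\beta\ge\frac{2\sqrt3}{3}\alpha+7$.
\end{itemize}
\end{theorem}

Their proof, the only one we know of, starts from a set violating Hall's condition. It estimates the common neighbors of pairs from this set in four regions of the graph, and then analyzes the discriminants of the resulting quadratic inequalities. It also relies on the results of \cite{HLX24,LL21} quoted above. Conference graphs with $2\le\gamma\le6$ fall outside (1)--(3), and are handled in \cite{CLZ24} by further case analysis.

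We give a shorter proof, which shows that conditions (1)--(3) can be replaced by $\beta>\alpha$, with a single exception.

\begin{theorem}\label{thm:main}
Suppose that $G=(V,E)$ is amply regular with parameters $(n,d,\alpha,\beta)$, where $n<3d-2\alpha$ and $\beta>\alpha$. If $G$ is not the pentagon $C_5$, then
\[
\kappa(x,y)=\frac{2+\alpha}{d}\quad\text{for every } xy\in E.
\]
\end{theorem}

\begin{corollary}\label{cor}
Theorem \ref{thm:CLZ} and Conjecture \ref{conj} both hold.
\end{corollary}

In view of Theorem \ref{thm:criterion}, what has to be proved is a statement about matchings.

\begin{matchingtheorem}
Under the hypotheses of Theorem \ref{thm:main}, the sets $N_x$ and $N_y$ are joined by a perfect matching for every $xy\in E$.
\end{matchingtheorem}

From \cite{CLZ24} we keep the partition of the vertex set around an edge and the plan of summing over pairs in a set $S\subseteq N_x$ that violates Hall's condition. The parity argument for $|S|=1$ is also theirs, in a condensed form. The new step is to discard $\Gamma[y]$. At most $2|N_x|$ vertices remain, and Lemma \ref{lem:separation} shows that many of them distinguish any two given vertices of $S$. The averaging argument behind Plotkin's bound for binary codes \cite{Plotkin60}, applied to rows of the Seidel matrix, then completes the proof in one computation.

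Section \ref{sec:prelim} collects the definitions and Hall's theorem, which is the only result we use without proof. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $\one_A$ denotes the indicator function of a set $A$.

\subsection{Lin--Lu--Yau curvature and local matchings}

\begin{definition}[\cite{LLY11,Ollivier09}]
Let $G=(V,E)$ be $d$-regular with $d\ge1$. For $x\in V$ and $p\in[0,1]$, set $\mu_x^p:=p\one_{\{x\}}+\frac{1-p}{d}\one_{\Gamma(x)}$. For an edge $xy$, the \emph{Wasserstein distance} $W_1(\mu_x^p,\mu_y^p)$ is the least value of $\sum_{u,v}\operatorname{dist}(u,v)\pi(u,v)$ over probability measures $\pi$ on $V\times V$ with marginals $\mu_x^p$ and $\mu_y^p$. The \emph{Lin--Lu--Yau curvature} of $xy$ is
\[
\kappa(x,y):=\lim_{p\to1^-}\frac{1-W_1(\mu_x^p,\mu_y^p)}{1-p}.
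\]
\end{definition}

Of Theorem \ref{thm:criterion} we need only that a perfect matching gives equality. Here is the standard argument. Let $\frac12\le p<1$ and $\varepsilon:=(1-p)/d$. Then
\[
\mu_x^p-\mu_y^p=(p-\varepsilon)(\one_{\{x\}}-\one_{\{y\}})+\varepsilon(\one_{N_x}-\one_{N_y}).
\]
Thus every $\pi$ moves mass at least $p-\varepsilon+\varepsilon|N_x|$ through distance at least one. This cost is attained by moving $p-\varepsilon$ along $xy$ and $\varepsilon$ along each edge of the matching. Hence $\kappa(x,y)=(d+1-|N_x|)/d=(2+|\Delta_{xy}|)/d$.

We use Hall's marriage theorem in the symmetric form due to Frobenius and K\H{o}nig.

\begin{theorem}\label{thm:Hall}
If a bipartite graph with parts $V_1,V_2$ of size $m$ has no perfect matching, then there are nonempty sets $S\subseteq V_1$ and $T\subseteq V_2$ with $|S|+|T|=m+1$ and no edge between them.
\end{theorem}

Indeed, the usual form \cite[Theorem 16.4]{BM08} gives a set $S\subseteq V_1$ with at most $|S|-1$ neighbors, and we let $T$ consist of $m+1-|S|$ of the other vertices of $V_2$.

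\subsection{Amply regular graphs}

\begin{definition}[\cite{BCN89}]
A $d$-regular graph of order $n$, neither complete nor edgeless, is \emph{amply regular} with parameters $(n,d,\alpha,\beta)$ if $|\Gamma(u)\cap\Gamma(v)|$ equals $\alpha$ when $\operatorname{dist}(u,v)=1$ and equals $\beta$ when $\operatorname{dist}(u,v)=2$. It is \emph{strongly regular} if the value is $\beta$ for all distinct non-adjacent $u,v$.
\end{definition}

In such a graph,
\begin{equation}\label{eq:difference}
|\Gamma(u)\setminus\Gamma[v]|=
\begin{cases}
d-\alpha-1,&\text{if }\operatorname{dist}(u,v)=1,\\
d-\beta,&\text{if }\operatorname{dist}(u,v)=2.
\end{cases}
\end{equation}
Put $m:=d-\alpha-1$. For an edge $xy$, let $P_{xy}:=V\setminus(\Gamma(x)\cup\Gamma(y))$. Then
\[
V=\{x,y\}\sqcup\Delta_{xy}\sqcup N_x\sqcup N_y\sqcup P_{xy},
\]
where $|\Delta_{xy}|=\alpha$, $|N_x|=|N_y|=m$, and $|P_{xy}|=n-2d+\alpha$. So the hypothesis $n<3d-2\alpha$ says precisely that
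\begin{equation}\label{eq:P}
|P_{xy}|\le m.
\end{equation}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:proof}

We begin with two counts, of which the second is the key to the proof.

\begin{lemma}\label{lem:separation}
Let $xy$ be an edge of an amply regular graph with $\beta>\alpha$. Suppose that no edge joins $S\subseteq N_x$ to $T\subseteq N_y$.
\begin{itemize}
\item[(i)] Each vertex of $S$ has at least $|T|$ neighbors in $P_{xy}$, and each vertex of $T$ has at least $|S|$ neighbors in $P_{xy}$.
\item[(ii)] For distinct $u,v\in S$, the set $\Gamma(u)\setminus\Gamma[v]$ contains at least $|T|$ vertices of $N_x\cup P_{xy}$.
\end{itemize}
\end{lemma}

Part (i) is implicit in \cite[Lemma 3.3]{CLZ24}; see also \cite[(2.5)]{HHYY26}.

\begin{proof}
(i) A vertex of $S$ has $m$ neighbors outside $\Gamma[x]$. They lie in $(N_y\setminus T)\cup P_{xy}$, and $|N_y\setminus T|=m-|T|$. The second claim is symmetric.

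(ii) Let $A:=\Gamma(u)\setminus\Gamma[v]$. Both $u$ and $v$ are adjacent to $x$, so \eqref{eq:difference} and $\beta\ge\alpha+1$ give $|A|\ge d-\beta$. The set $A$ avoids both $T$ and $\Gamma(v)\cap\Gamma(y)$. These are disjoint subsets of $\Gamma(y)$, and the latter has size $\beta$ because $\operatorname{dist}(v,y)=2$. Hence
\[
|A\cap\Gamma(y)|\le d-\beta-|T|.
\]
Since $y\notin A$, at least $|T|$ vertices of $A$ lie in $V\setminus\Gamma[y]=N_x\cup P_{xy}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main}$'$]
Suppose that for some edge $xy$ there is no perfect matching between $N_x$ and $N_y$. Take $S\subseteq N_x$ and $T\subseteq N_y$ as in Theorem \ref{thm:Hall}, of sizes $s$ and $t$. After exchanging $x$ and $y$ if necessary, we have
\[
1\le s\le t\qquad\text{and}\qquad s+t=m+1.
\]

\underline{Case 1:} $s=1$.

Here $S=\{u\}$ and $T=N_y$. By Lemma \ref{lem:separation}(i) and \eqref{eq:P}, we have $|P_{xy}|=m$ and $P_{xy}\subseteq\Gamma(u)$. The $\beta\ge\alpha+1$ common neighbors of $u$ and $y$ lie in $\{x\}\cup\Delta_{xy}$, so they fill this set and $\beta=\alpha+1$. This accounts for all $d$ neighbors of $u$. Thus $\Gamma(u)=\{x\}\cup\Delta_{xy}\cup P_{xy}$, and therefore
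\begin{equation}\label{eq:parity}
\one_{\Gamma(x)}+\one_{\Gamma(y)}+\one_{\Gamma(u)}\equiv\one_V+\one_{\{x\}}\pmod 2.
\end{equation}
Every $v\in(N_x\cup N_y)\setminus\{u\}$ is at distance two from $u$: it is adjacent to $x$ if $v\in N_x$, and to a vertex of $P_{xy}$ if $v\in N_y$, by Lemma \ref{lem:separation}(i). Also, $v$ is adjacent to one of $x,y$ and at distance two from the other. Summing \eqref{eq:parity} over $\Gamma(v)$ gives, modulo $2$,
\[
\alpha+2\beta\equiv
\begin{cases}
d+1,&\text{if }v\in N_x\setminus\{u\},\\
d,&\text{if }v\in N_y.
\end{cases}
\]
If $m\ge2$, both kinds of vertices exist, which is impossible.

If $m=1$, then $d=\alpha+2$ and exactly two vertices lie outside $\Gamma[x]$. One is adjacent to $y$ and the other to $u$, so each has $\beta$ neighbors in $\Gamma(x)$. Counting the edges leaving $\Gamma[x]$ gives $d=dm=2\beta=2\alpha+2$. Hence $\alpha=0$, $d=2$, and $n=5$. So $G$ is the pentagon, which was excluded.

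\medskip
\underline{Case 2:} $s\ge2$.

Let $U:=N_x\cup P_{xy}$, so that $|U|\le2m$ by \eqref{eq:P}. For $u\in S$, define $e_u\in\mathbb{Z}^U$ by
\[
e_u(w):=
\begin{cases}
1,&\text{if }w\in\Gamma(u),\\
0,&\text{if }w=u,\\
-1,&\text{otherwise},
\end{cases}
\]
and put $f:=\sum_{u\in S}e_u$. We have $\|e_u\|^2\le2m-1$. For distinct $u,v\in S$, the product $e_u(w)e_v(w)$ vanishes at $w=u$ and $w=v$. By Lemma \ref{lem:separation}(ii), applied in both orders, it equals $-1$ at $2t$ or more vertices. So $\langle e_u,e_v\rangle\le2m-2-4t$. Using $m=s+t-1$, we obtain
\begin{equation}\label{eq:upper}
\begin{aligned}
\sum_{w\in U}f(w)^2&\le s(2m-1)+s(s-1)(2m-2-4t)\\
&=s-2s(s-2)(t-s)\le s.
\end{aligned}
\end{equation}
Since $f$ takes integer values and $2t\ge m+1$, Lemma \ref{lem:separation}(i) and \eqref{eq:P} give
\begin{equation}\label{eq:lower}
\sum_{w\in P_{xy}}f(w)^2\ge\sum_{w\in P_{xy}}f(w)\ge s(2t-|P_{xy}|)\ge s.
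\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} force $f$ to vanish on $N_x$. But modulo $2$ we have $f\equiv s-1$ on $S$ and $f\equiv s$ on $N_x\setminus S$. Both sets are nonempty, as $|N_x\setminus S|=t-1\ge1$. So $f$ takes an odd value on $N_x$, a contradiction.

This proves Theorem \ref{thm:main}$'$, and Theorem \ref{thm:main} follows by Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}
The pentagon and the hexagon have parameters $(5,2,0,1)$ and $(6,2,0,1)$, and neither has an edge between $N_x$ and $N_y$. So the exception in Theorem \ref{thm:main} is necessary, and the statement becomes false if $n=3d-2\alpha$ is allowed.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Each of the conditions (1)--(3) implies $\beta>\alpha$. The pentagon satisfies none of them: it has $\alpha=0$ and $\beta=1$, so (2) and (3) fail, while (1) would require $d>2$. Hence Theorem \ref{thm:CLZ} is a special case of Theorem \ref{thm:main}.

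A conference graph has $\beta=\alpha+1$ and $n=4\gamma+1<4\gamma+2=3d-2\alpha$, and it is not the pentagon when $\gamma\ge2$. By Theorem \ref{thm:main}, each of its edges has curvature $\frac{\gamma+1}{2\gamma}=\frac12+\frac1{2\gamma}$.
\end{proof}

\end{document}
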